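\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Strong diamagnetism in dimensions two and three]{Strong diamagnetism for general domains\\ in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the lowest eigenvalue $\lambda_1(B)$ of the Neumann Laplacian with a constant magnetic field of strength $B$. On every bounded $C^1$ domain in dimension two or three, $\lambda_1$ is shown to be strictly increasing for large $B$, with optimal universal bounds on its derivative. In dimension three this answers a question of Fournais and Persson, and it identifies the third critical fields of a strongly Type II superconductor without any genericity assumption. The estimates are uniform in the domain, which gives monotonicity at every field strength for all small Lipschitz perturbations of the disc. Finally, we construct a star-shaped Lipschitz domain in $\R^3$, smooth except at one point, for which monotonicity fails at arbitrarily large fields.
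\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain with Lipschitz boundary. Its topology is arbitrary. We put $\F(x)=\frac12(-x_2,x_1)$ if $d=2$ and $\F(x)=\frac12(-x_2,x_1,0)$ if $d=3$, so that $\F$ generates a constant field of unit strength. With $p_{\A}=-i\nabla+\A$, the closed quadratic form
$$
W^{1,2}(\Omega)\ni u\mapsto Q_B(u)=\int_\Omega|p_{B\F}u|^2\,dx
$$
defines the magnetic Neumann Laplacian $\mathcal H(B)$. Its lowest eigenvalue is denoted by $\lambda_1(B)$, or by $\lambda_1(B,\Omega)$ when the domain varies. This function of $B$ is locally Lipschitz and has a right derivative $\lambda_{1,+}'(B)$ and a left derivative $\lambda_{1,-}'(B)$ at every point.

Ordinary diamagnetism is the inequality $\lambda_1(B)\geq\lambda_1(0)$. \emph{Strong diamagnetism} is the property that $\lambda_1$ increases with $B$. Our main result establishes it for large $B$. The statement involves two universal constants attached to the de Gennes operator, $\Theta_0\approx0.590$ and $\delta_0\approx0.586$, which are defined in Section~\ref{s2}.

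\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded domain of class $C^1$ in $\R^2$ or $\R^3$. Then
\begin{equation}\label{eq:main}
0<\Theta_0-\frac{\delta_0}{2}\leq\liminf_{B\to\infty}\lambda_{1,+}'(B)\leq\limsup_{B\to\infty}\lambda_{1,-}'(B)\leq\Theta_0+\frac{\delta_0}{2}.
\end{equation}
Consequently $\lambda_1$ is strictly increasing on some half-line $[B_0,\infty)$. The bounds $\Theta_0\pm\delta_0/2$ are optimal in each dimension: both are attained by the disc and by the ball.
\end{theorem}

For smooth, simply connected planar domains, monotonicity at large fields is the theorem of Fournais and Helffer \cite{FH06,FH07}. They also proved that in this class the derivatives converge to $\Theta_0$ unless $\Omega$ is a disc, a refinement that we do not revisit. Planar domains with corners are treated in \cite{BF}; see also \cite{KS}.

Much less was known in dimension three. In \cite{FH09}, monotonicity is deduced from the two-term asymptotics of Helffer and Morame \cite{HM04}. That argument needs several generic conditions on the set where the field is tangent to the boundary, and it excludes the ball as well as domains with a cylindrical piece parallel to the field. Fournais and Persson \cite{FP} obtained \eqref{eq:main} for the ball from an expansion of $\lambda_1$ up to $o(1)$, and they stated the case of a general smooth domain in $\R^3$ as an open question. Theorem~\ref{thm:main} answers it, and shows that no $C^1$ domain oscillates more than the ball.

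What we actually prove is a uniform statement, in which the boundary only has to be nearly flat on the magnetic length scale $B^{-1/2}$. We write $D(y,\varrho)$ for the open ball of center $y$ and radius $\varrho$.

\begin{definition}
The domain $\Omega$ is \emph{$(\eta,\varrho)$-flat} if for each $y\in\partial\Omega$ there are a unit vector $\nu_y$ and an $\eta$-Lipschitz function $g_y:\nu_y^\perp\to\R$, with $g_y(0)=0$, such that
$$
\Omega\cap D(y,\varrho)=\{y+z+t\nu_y:\ z\in\nu_y^\perp,\ t>g_y(z)\}\cap D(y,\varrho).
$$
\end{definition}

\begin{theorem}\label{thm:uniform}
For each $\epsilon>0$ there is $\eta>0$ with the following property. If $\Omega\subset\R^d$, $d\in\{2,3\}$, is bounded and $(\eta,\varrho)$-flat, and if $B\geq(\eta\varrho)^{-2}$, then $|\lambda_1(B)-\Theta_0B|\leq\epsilon B$ and
\begin{equation}\label{eq:uniform}
\Theta_0-\frac{\delta_0}{2}-\epsilon\leq\lambda_{1,+}'(B)\leq\lambda_{1,-}'(B)\leq\Theta_0+\frac{\delta_0}{2}+\epsilon.
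\end{equation}
\end{theorem}

In particular, monotonicity at large fields holds whenever the local Lipschitz constant of the boundary is below a universal number.

One may hope to remove the restriction to large fields. L\'ena and Sundqvist \cite{LS} recently did so for the disc, which to their knowledge was the first bounded planar example. The uniformity in Theorem~\ref{thm:uniform} lets us pass to an open set of domains with no symmetry.

\begin{theorem}\label{thm:disc}
There is $\epsilon_0>0$ such that, for every $2\pi$-periodic Lipschitz function $g$ with $\|g\|_\infty+\|g'\|_\infty\leq\epsilon_0$, the planar domain given in polar coordinates by $r<1+g(\theta)$ satisfies $\lambda_{1,+}'(B)>0$ for all $B>0$.
\end{theorem}

In dimension three, on the other hand, $C^1$ cannot be replaced by Lipschitz in Theorem~\ref{thm:main}, and $B_0$ cannot in general be taken to be zero.

\begin{theorem}\label{thm:counter}
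Let $\epsilon>0$.
\begin{enumerate}
\item[(i)] There are a bounded, star-shaped Lipschitz domain in $\R^3$, whose boundary is smooth except at one point, and a sequence $B_n\to\infty$ such that $\lambda_1(2B_n)\leq\epsilon\lambda_1(B_n)$ and $\lambda_1(B_n)>0$ for all $n$.
\item[(ii)] There are a smooth, bounded, star-shaped domain in $\R^3$ and $B_1>0$ such that $\lambda_1(2B_1)\leq\epsilon\lambda_1(B_1)$ and $\lambda_1(B_1)>0$.
\end{enumerate}
\end{theorem}

The mechanism is the Little--Parks effect. It also underlies the counterexamples of \cite{Er,FS,HK}, which use an electric potential, a variable field or a domain with a hole. Two planar problems are not settled here. One is monotonicity at all fields for every simply connected, or every convex, domain (see \cite{LS}). The other is monotonicity at large fields for an arbitrary Lipschitz domain.

The proofs in \cite{FH07,FH09} locate a part of the boundary that the ground state avoids, and then choose a gauge which is small where the ground state lives. This requires a second term in the asymptotics of $\lambda_1$. We proceed differently and work at one fixed value of $B$. Multiplying a ground state by a complex function $f$ cannot lower its Rayleigh quotient. When $f$ is a bounded perturbation of $x_1\pm ix_2$, this fact becomes an inequality for $\lambda_{1,\pm}'$ in which all other terms are local and gauge invariant (Lemma~\ref{lem:basic}). These terms can be evaluated to leading order by the usual reduction to half-spaces \cite{LP,HM01,HM02}. The best perturbation gives exactly the constants in \eqref{eq:main}.

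Theorems~\ref{thm:main} and~\ref{thm:uniform} are proved in Section~\ref{s2}, Theorem~\ref{thm:disc} in Section~\ref{s3} and Theorem~\ref{thm:counter} in Section~\ref{s4}. In Section~\ref{s5} we deduce that the third critical field of a smooth three-dimensional sample is uniquely defined for large values of the Ginzburg--Landau parameter (Theorem~\ref{thm:HC3}).

\section{The analysis of the derivative}\label{s2}

We begin with the universal constants. For $\xi\in\R$, let $\mu(\xi)$ be the lowest eigenvalue of the operator on $L^2(\R_+)$ defined by
$$
q_\xi(v)=\int_0^\infty\big(|v'|^2+(t-\xi)^2|v|^2\big)\,dt,\qquad v\in\mathcal B^1:=\{v\in W^{1,2}(\R_+):tv\in L^2\}.
$$
The following facts are proved in \cite[Section 3.2]{FHbook}. The eigenvalue $\mu(\xi)$ is simple and depends smoothly on $\xi$. It tends to $+\infty$ as $\xi\to-\infty$ and to $1$ as $\xi\to+\infty$. Its minimum $\Theta_0\in(0,1)$ is attained only at $\xi_0=\sqrt{\Theta_0}$. The positive normalized eigenfunction $u_0$ at $\xi_0$ decays rapidly together with its derivatives, and
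\begin{equation}\label{eq:moments}
\int_0^\infty(t-\xi_0)u_0^2\,dt=0,\qquad\|u_0'\|^2=\|(t-\xi_0)u_0\|^2=\frac{\Theta_0}{2}.
\end{equation}
The second constant is
$$
\delta_0:=\tfrac12\mu''(\xi_0)=\xi_0u_0(0)^2.
$$
Since $u_0(0)^2\leq2\|u_0\|\|u_0'\|=\sqrt{2\Theta_0}$, we have $\delta_0\leq\sqrt2\,\Theta_0$. This gives the first inequality in \eqref{eq:main} without any numerical input.

For a unit vector $\nu\in\R^d$ let $\Pi_\nu=\{x:x\cdot\nu>0\}$. We need the following result of \cite{LP,HM02}; see also \cite[Chapter 6]{FHbook}.

\begin{prop}\label{prop:sigma}
If $d=2$, the bottom of the spectrum of $\mathcal H(1)$ on $\Pi_\nu$ is $\Theta_0$. If $d=3$, it equals $\sigma(\arcsin|\nu_3|)$, where $\sigma$ is strictly increasing on $[0,\pi/2]$, with $\sigma(0)=\Theta_0$ and $\sigma(\pi/2)=1$. On the whole space $\R^d$ it equals $1$.
\end{prop}

The current of a function $u$ is $\bj[u]=\operatorname{Re}(\overline u\,p_{B\F}u)$, and we set
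$$
M(u)=\partial_BQ_B(u)=2\int_\Omega\F\cdot\bj[u]\,dx.
$$
The forms $Q_B$ depend polynomially on $B$ and have a fixed domain, which is compactly embedded in $L^2(\Omega)$. By analytic perturbation theory \cite[Chapter VII]{Ka}, $\lambda_1$ is locally the minimum of finitely many analytic functions, and
\begin{equation}\label{eq:FH}
\lambda_{1,+}'(B)=\min_\psi M(\psi),\qquad\lambda_{1,-}'(B)=\max_\psi M(\psi),
\end{equation}
where $\psi$ ranges over the normalized ground states of $\mathcal H(B)$.

For vectors $X,Y$ we write $X\wedge Y=X_1Y_2-X_2Y_1$. Let $E$ be the $2\times d$ Jacobian matrix of $x\mapsto(x_1,x_2)$. For $\tau\in\{1,-1\}$ and a Lipschitz map $\Phi=(\Phi_1,\Phi_2):\R^d\to\R^2$, define
\begin{equation}\label{eq:E}
\E^\tau_\Phi(u)=\int\Big(\frac12|E+D\Phi|^2|u|^2-2\tau\,\Phi\wedge\bj[u]\Big)\,dx.
\end{equation}
Here $|\cdot|$ is the Hilbert--Schmidt norm, and the integral is over the domain on which $u$ is defined. The next lemma is the key to the proof.

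\begin{lemma}\label{lem:basic}
Let $\psi$ be a normalized ground state of $\mathcal H(B)$. For every Lipschitz map $\Phi$ and $\tau=\pm1$,
\begin{equation}\label{eq:basic}
\tau M(\psi)\leq\E^\tau_\Phi(\psi)-\tau\int_\Omega\bj[\psi]\cdot(\Phi_1\nabla\Phi_2-\Phi_2\nabla\Phi_1)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Write $\bj=\bj[\psi]$. Test the eigenvalue equation against $\varphi\psi$, with $\varphi$ real and Lipschitz. The imaginary part gives
\begin{equation}\label{eq:conserved}
\int_\Omega\bj\cdot\nabla\varphi\,dx=0.
\end{equation}
Now let $f$ be complex and Lipschitz. Expand $|p_{B\F}(f\psi)|^2$ and subtract the real part of the equation tested against $|f|^2\psi$. This gives
\begin{equation}\label{eq:gsr}
0\leq Q_B(f\psi)-\lambda_1(B)\|f\psi\|^2=\int_\Omega\Big(|\nabla f|^2|\psi|^2+2\,\bj\cdot\operatorname{Im}(\overline f\nabla f)\Big)\,dx.
\end{equation}
Choose $f=f_1-i\tau f_2$ with $f_k=x_k+\Phi_k$. Then $|\nabla f|^2=|E+D\Phi|^2$ and $\operatorname{Im}(\overline f\nabla f)=-\tau(f_1\nabla f_2-f_2\nabla f_1)$. Moreover, with $e_k$ the coordinate vectors,
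\begin{align*}
f_1\nabla f_2-f_2\nabla f_1={}&2\F+2(\Phi_1e_2-\Phi_2e_1)+(\Phi_1\nabla\Phi_2-\Phi_2\nabla\Phi_1)\\
&+\nabla(x_1\Phi_2-x_2\Phi_1).
\end{align*}
By \eqref{eq:conserved} the last term does not contribute to \eqref{eq:gsr}, and \eqref{eq:basic} follows.
\end{proof}

\begin{remark}
Identity \eqref{eq:gsr} is the classical ground state representation, and the case $\Phi=0$ is a sum rule of Thomas--Reiche--Kuhn type. It gives $|\lambda_{1,\pm}'(B)|\leq1$ for every $\Omega$ and $B$. The integrated form $\lambda_1(B)\leq B$ is known; see \cite{CLPS} for planar domains, and compare Lieb's paramagnetic inequality in \cite{AHS}. It is the correction $\Phi$ that will determine the sign of the derivative.
\end{remark}

From now until the proof of Theorem~\ref{thm:main} we take $B=1$ and write $p=p_\F$ and $Q(u)=\int|pu|^2\,dx$. We also set
$$
m_\tau=\tau\Theta_0+\frac{\delta_0}{2}>-1.
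$$
We look for $\Phi$ of the form $G(t)\nu$, where $t$ is the normal coordinate. The one-dimensional version of \eqref{eq:E} is then
$$
\mathfrak e_\xi(v)=\int_0^\infty\Big(\frac{1+(1+G'(t))^2}{2}-2\tau G(t)(t-\xi)\Big)|v(t)|^2\,dt.
$$

\begin{lemma}\label{lem:G}
For $\epsilon>0$ and $\tau=\pm1$ there is a real $G\in C_0^\infty(\R)$ such that $\mathfrak e_{\xi_0}(u_0)\leq m_\tau+\epsilon$.
\end{lemma}

\begin{proof}
Let $h(t)=\int_0^t(\xi_0-s)u_0(s)^2\,ds$. By \eqref{eq:moments}, $h$ is nonnegative and decays rapidly, and
$$
2\int_0^\infty h\,dt=2\int_0^\infty t(t-\xi_0)u_0^2\,dt=\Theta_0.
$$

We first check that $2h\leq u_0^2$. The function $w=u_0'+(t-\xi_0)u_0$ satisfies $w'-(t-\xi_0)w=(1-\Theta_0)u_0>0$. Hence $e^{-(t-\xi_0)^2/2}w$ increases to $0$, and $w<0$. Therefore $(u_0^2-2h)'=2u_0w<0$, so $u_0^2-2h$ decreases to $0$.

Next,
$$
2h=(u_0')^2-\big((t-\xi_0)^2-\Theta_0\big)u_0^2=-u_0^2\,(u_0'/u_0)'.
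$$
Indeed, the first two expressions have the same derivative and vanish at infinity, and the second equality is the eigenvalue equation. Two integrations by parts give
$$
\int_0^\infty\frac{4h^2}{u_0^2}\,dt=\int_0^\infty2h'\,\frac{u_0'}{u_0}\,dt=\int_0^\infty(\xi_0-t)(u_0^2)'\,dt=1-\delta_0.
$$

Put $k=1+G'$. As $(t-\xi_0)u_0^2=-h'$ and $h(0)=0$,
$$
-2\tau\int_0^\infty G\,(t-\xi_0)u_0^2\,dt=-2\tau\int_0^\infty G'h\,dt=\tau\Theta_0-2\tau\int_0^\infty kh\,dt.
$$
Completing the square, we obtain
$$
\mathfrak e_{\xi_0}(u_0)=m_\tau+\frac12\int_0^\infty\Big(1+G'-\frac{2\tau h}{u_0^2}\Big)^2u_0^2\,dt.
$$
The restriction of $G'$ to $\R_+$ can be any real function in $C_0^\infty(\R_+)$, and these are dense in the real space $L^2(\R_+,u_0^2\,dt)$. So the last integral can be made arbitrarily small.
\end{proof}

Fix $\epsilon>0$, a sign $\tau$, and $G$ as in Lemma~\ref{lem:G}. In the rest of the argument, $C$ denotes constants that depend only on these data.

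\begin{lemma}\label{lem:stable}
There is $K>0$ such that, for all $\xi\in\R$ and $v\in\mathcal B^1$,
$$
\mathfrak e_\xi(v)\leq(m_\tau+2\epsilon)\|v\|^2+K\big(q_\xi(v)-\Theta_0\|v\|^2\big).
$$
\end{lemma}

\begin{proof}
Suppose that the inequality with $K=n$ fails for $\xi_n$ and a normalized $v_n$. Since $|\mathfrak e_{\xi_n}(v_n)|\leq C+Cq_{\xi_n}(v_n)^{1/2}$, we get $q_{\xi_n}(v_n)\to\Theta_0$. Hence $\mu(\xi_n)\to\Theta_0$, and so $\xi_n\to\xi_0$. The sequence $v_n$ is thus bounded in $\mathcal B^1$, which is compactly embedded in $L^2(\R_+)$. A subsequence converges in $L^2$ to a normalized minimizer of $q_{\xi_0}$, that is, to $u_0$ times a phase. Since $G$ has compact support, $\mathfrak e_{\xi_n}(v_n)\to\mathfrak e_{\xi_0}(u_0)\leq m_\tau+\epsilon$ along this subsequence. This contradicts $\mathfrak e_{\xi_n}(v_n)>m_\tau+2\epsilon$.
\end{proof}

We now pass to half-spaces. Fix $a\in(0,1/2]$ with $a^2\|G'\|_\infty^2\leq\epsilon$. For a unit vector $\nu$, put $\nu'=(\nu_1,\nu_2)$, with the convention $\nu_3=0$ if $d=2$, and define
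$$
\Phi^\nu(x)=\begin{cases}G\Big(\dfrac{x\cdot\nu}{|\nu'|}\Big)\dfrac{\nu'}{|\nu'|},&|\nu_3|\leq a,\\[2mm]0,&|\nu_3|>a.\end{cases}
$$
These maps and their first two derivatives are bounded uniformly in $\nu$.

\begin{prop}\label{prop:half}
There is $K>0$ such that
\begin{equation}\label{eq:half}
\E^\tau_{\Phi}(u)\leq(m_\tau+3\epsilon)\|u\|^2+K\big(Q(u)-\Theta_0\|u\|^2\big)
\end{equation}
for all $u$ of bounded support in each of the following two cases:
\begin{enumerate}
\item[(a)] $u\in W^{1,2}(\Pi_\nu)$ and $\Phi=\Phi^\nu$, where $\nu$ is any unit vector;
\item[(b)] $u\in W^{1,2}(\R^d)$ and $\Phi=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:sigma}, the last bracket in \eqref{eq:half} is nonnegative, so $K$ may always be increased. In case (b), and in case (a) with $|\nu_3|>a$, we have $\E^\tau_\Phi(u)=\|u\|^2$ and $Q(u)\geq\sigma(\arcsin a)\|u\|^2$. It is then enough that $K(\sigma(\arcsin a)-\Theta_0)\geq2$.

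Suppose that $|\nu_3|\leq a$, and let $t=x\cdot\nu/|\nu'|$. Then
$$
|E+D\Phi^\nu|^2=1+(1+G'(t))^2+\frac{\nu_3^2}{|\nu'|^2}G'(t)^2\leq1+(1+G'(t))^2+2\epsilon.
$$
On each plane $x_3=\text{const}$, complete $t$ to positively oriented Euclidean coordinates $(t,s)$. The section of $\Pi_\nu$ is $\{t>0\}$, and $\Phi^\nu\wedge\bj$ is $G(t)$ times the $s$-component of $\bj$. A change of gauge in this plane turns the potential into $(0,t)$, without changing $|u|$ or the horizontal components of $\bj$.

Decompose $u$ into Fourier modes $e^{-i\xi s}v_\xi(t)$. On the section, the horizontal part of $Q(u)$ is $\int q_\xi(v_\xi)\,d\xi$. The contribution of the section to $\E^\tau_{\Phi^\nu}(u)$ is at most $\int(\mathfrak e_\xi(v_\xi)+\epsilon\|v_\xi\|^2)\,d\xi$. Apply Lemma~\ref{lem:stable}. If $d=3$, integrate in $x_3$ and use $\|\partial_3u\|^2\geq0$.
\end{proof}

The last ingredient is the effect of straightening the boundary.

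\begin{lemma}\label{lem:straight}
Let $R\geq1$ and $\eta R\leq1/10$. Let $S$ be a measure preserving bi-Lipschitz map of $\R^d$ onto itself, with $S(0)=0$ and $\|DS-I\|\leq3\eta$. Let $U$ be open, let $u\in W^{1,2}(S(U))$ vanish outside $D(0,2R)$, and put $w=u\circ S$. Then $\|w\|=\|u\|$ and, for every unit vector $\nu$,
$$
|Q(w)-Q(u)|+|\E^\tau_{\Phi^\nu}(w)-\E^\tau_{\Phi^\nu}(u)|\leq C\eta R\,\big(Q(u)+\|u\|^2\big).
$$
\end{lemma}

\begin{proof}
We have $|S(x)-x|\leq3\eta|x|$, so $w$ vanishes outside $D(0,3R)$. The chain rule gives
$$
pw=(DS)^T(pu)\circ S+\big(\F-(DS)^T\F\circ S\big)w,
$$
and hence $|pw-(pu)\circ S|\leq C\eta R\,(|pu|+|u|)\circ S$. On $D(0,3R)$, composition with $S$ changes $\Phi^\nu$ and $D\Phi^\nu$ by at most $C\eta R$. A change of variables and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By scaling, $\lambda_1(B\beta,\Omega)=B\lambda_1(\beta,\sqrt B\,\Omega)$ for all $\beta$. We may therefore assume that $B=1$ and that $\Omega$ is $(\eta,1/\eta)$-flat. We keep $\epsilon$, $\tau$, $G$ and $K$ as above.

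For $R\geq1$, let $\Theta_R$ be the infimum of $Q(w)$ over normalized $w\in W^{1,2}(\Pi_{e_1})$ vanishing outside $D(0,R)$. By Proposition~\ref{prop:sigma}, $\Theta_R$ decreases to $\Theta_0$. Thus
$$
\omega:=\Theta_R-\Theta_0+R^{-1}+\eta R
$$
can be made as small as we wish by choosing first $R$ and then $\eta$, independently of $\Omega$. We assume throughout that $\omega$ is small.

\emph{Step 1: local geometry.} For $y\in\partial\Omega$, the shear
$$
S_y(z+t\nu_y)=z+(t+g_y(z))\nu_y,\qquad z\in\nu_y^\perp,\ t\in\R,
$$
preserves measure and satisfies $\|DS_y-I\|\leq\eta$. It maps $\Pi_{\nu_y}$ onto a set which agrees with $\Omega-y$ in $D(0,1/\eta)$. The quantities $|u|$, $|pu|$ and $\bj[u]$ are covariant under magnetic translations, so we may take $y$ as the origin when applying Lemma~\ref{lem:straight}.

If $\tilde y\in\partial\Omega\cap D(y,1/\eta)$ and $z\in\R^d$ is small, then
\begin{equation}\label{eq:cones}
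z\cdot\nu_y>\eta|z|\ \Rightarrow\ \tilde y+z\in\Omega,\qquad z\cdot\nu_y<-\eta|z|\ \Rightarrow\ \tilde y+z\notin\Omega.
\end{equation}
The same holds with $\nu_{\tilde y}$ in place of $\nu_y$. The vector $z=\nu_y-\nu_{\tilde y}$ satisfies $z\cdot\nu_y=-z\cdot\nu_{\tilde y}=|z|^2/2$. Applying \eqref{eq:cones} to its small positive multiples, we find
\begin{equation}\label{eq:normals}
|\nu_y-\nu_{\tilde y}|\leq2\eta.
\end{equation}

\emph{Step 2: upper bound on $\lambda_1$.} Let $y$ minimize $x_1$ on $\overline\Omega$. Then $y+z\notin\Omega$ when $z_1<0$, and the argument just given shows that $|\nu_y-e_1|\leq2\eta$. Choose a rotation $O$ with $Oe_1=\nu_y$ and $\|O-I\|\leq2\eta$. We use $S=S_y\circ O$ to transport to $\Omega$ the functions that define $\Theta_R$. Lemma~\ref{lem:straight} gives
\begin{equation}\label{eq:upper}
\lambda_1(1)\leq\Theta_0+C\omega.
\end{equation}

\emph{Step 3: localization.} Take a smooth, real, locally finite partition of unity on $\R^d$ with
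$$
\sum_i\chi_i^2=1,\qquad\sum_i|\nabla\chi_i|^2\leq CR^{-2},\qquad\supp\chi_i\subset D_i,
$$
where each $D_i$ is a ball of radius $R$. If $D_i$ meets $\partial\Omega$, choose $y_i\in D_i\cap\partial\Omega$, and put $\nu^i=\nu_{y_i}$ and $\Phi^i(x)=\Phi^{\nu^i}(x-y_i)$. Otherwise put $\Phi^i=0$.

Let $\psi$ be a normalized ground state and $\psi_i=\chi_i\psi$. The IMS formula gives
\begin{equation}\label{eq:IMS}
\sum_i\|\psi_i\|^2=1,\qquad\sum_iQ(\psi_i)\leq\lambda_1(1)+CR^{-2}\leq\Theta_0+C\omega.
\end{equation}
If $D_i$ meets the boundary, then $\psi_i$ vanishes outside $D(y_i,2R)$, and we transport it to $\Pi_{\nu^i}$ by $S_{y_i}$. Otherwise we extend it by zero to $\R^d$. Lemma~\ref{lem:straight} and Proposition~\ref{prop:sigma} then give $\sum_iQ(\psi_i)\geq\Theta_0-C\omega$. Together with \eqref{eq:upper} and \eqref{eq:IMS}, this shows that
\begin{equation}\label{eq:leading}
|\lambda_1(1)-\Theta_0|\leq C\omega.
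\end{equation}
In the same way, Lemma~\ref{lem:straight}, Proposition~\ref{prop:half} and \eqref{eq:IMS} give
\begin{equation}\label{eq:sumE}
\sum_i\E^\tau_{\Phi^i}(\psi_i)\leq m_\tau+3\epsilon+K\Big(\sum_iQ(\psi_i)-\Theta_0\Big)+C\omega\leq m_\tau+3\epsilon+C\omega.
\end{equation}

\emph{Step 4: the multiplier.} We apply Lemma~\ref{lem:basic} with $\Phi=\sum_i\chi_i^2\Phi^i$. Since $\sum_i|\nabla\chi_i^2|\leq C/R$,
$$
\Big|D\Phi-\sum_i\chi_i^2D\Phi^i\Big|\leq\frac CR.
$$
By convexity, $|E+D\Phi|^2\leq\sum_i\chi_i^2|E+D\Phi^i|^2+C/R$. Also $\bj[\psi_i]=\chi_i^2\bj[\psi]$. Hence
\begin{equation}\label{eq:EPhi}
\E^\tau_\Phi(\psi)\leq\sum_i\E^\tau_{\Phi^i}(\psi_i)+\frac CR.
\end{equation}

It remains to estimate the last term in \eqref{eq:basic}. Up to an error bounded by $C/R$, the vector $\Phi_1\nabla\Phi_2-\Phi_2\nabla\Phi_1$ equals
$$
\sum_{i,k}\chi_i^2\chi_k^2\big(\Phi^i_1\nabla\Phi^k_2-\Phi^i_2\nabla\Phi^k_1\big).
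$$
Each nonzero $\Phi^i$ is a scalar function times the constant vector $(\nu^i)'$, so each nonzero bracket is bounded by $C|\nu^i\wedge\nu^k|$. If $\chi_i\chi_k\neq0$, then $|y_i-y_k|<4R<1/\eta$, and \eqref{eq:normals} bounds the bracket by $C\eta$. As $\int_\Omega|\bj[\psi]|\,dx\leq\lambda_1(1)^{1/2}\leq C$, the last term in \eqref{eq:basic} is at most $C\omega$.

Combining this with \eqref{eq:sumE} and \eqref{eq:EPhi}, we obtain
$$
\tau M(\psi)\leq\tau\Theta_0+\frac{\delta_0}{2}+3\epsilon+C\omega.
$$
Choose $R$ and $\eta$ so that $C\omega\leq\epsilon$ for both signs $\tau$. Then every normalized ground state satisfies $|M(\psi)-\Theta_0|\leq\delta_0/2+4\epsilon$. In view of \eqref{eq:FH} and \eqref{eq:leading}, this is the theorem with $4\epsilon$ in place of $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every $\eta>0$, a bounded $C^1$ domain is $(\eta,\varrho)$-flat for some $\varrho>0$. So \eqref{eq:main} follows from Theorem~\ref{thm:uniform}. Strict monotonicity follows because $\lambda_1$ is locally Lipschitz.

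For optimality we use the expansions proved in \cite{FH06} for the unit disc (see also \cite[Section 5.3]{FHbook}) and in \cite[Theorem 1.1]{FP} for the unit ball. Both have the form
$$
\lambda_1(B)=P(B)+\delta_0\dist(Z(B),\Z)^2+o(1),
$$
where $P(B)-\Theta_0B$ and $Z(B)-B/2$ are finite linear combinations of powers $B^\gamma$ with $0\leq\gamma<1$. Choose $B_n\to\infty$ with $Z(B_n)\in\Z+\frac12$. For fixed $s\in(0,1)$,
$$
\lim_{n\to\infty}\frac{\lambda_1(B_n\pm s)-\lambda_1(B_n)}{\pm s}=\Theta_0\mp\frac{\delta_0(2-s)}{4}.
$$
These quotients are averages of the derivative. Letting $s\to0$ shows that both bounds in \eqref{eq:main} are attained.
\end{proof}

\section{Domains close to the disc}\label{s3}

Let $\D$ be the unit disc. The next proposition is due to L\'ena and Sundqvist \cite{LS}. We include a short proof for completeness. It uses the same derivative identity as theirs and an intertwining operator of the same kind, but no special functions.

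\begin{prop}\label{prop:disc}
If $B>0$, every normalized ground state $\psi$ of $\mathcal H(B)$ on $\D$ satisfies $M(\psi)>0$.
\end{prop}

\begin{proof}
Both $Q_B$ and $M$ are diagonal in the angular momentum. We may thus assume that $\psi=(2\pi)^{-1/2}u(r)e^{-im\theta}$, with $u$ real and $\int_0^1u^2r\,dr=1$. With $b=B/2$ and $\lambda=\lambda_1(B)$,
\begin{equation}\label{eq:radial}
-(ru')'+r\Big(br-\frac mr\Big)^2u=\lambda ru,\qquad u'(1)=0,
\end{equation}
and $M(\psi)=\int_0^1(br^2-m)u^2r\,dr$. This is positive if $m\leq0$, so let $m\geq1$. Put $\zeta=b-m$ and $\beta=u(1)^2>0$. Multiplying \eqref{eq:radial} by $ru'$ and integrating gives
\begin{equation}\label{eq:poho}
BM(\psi)=\lambda-\tfrac12(\lambda-\zeta^2)\beta.
\end{equation}
As $\lambda>0$, only the case $\lambda>\zeta^2$ remains.

The operator $T=\partial_1+i\partial_2+b(x_1+ix_2)$ commutes with both components of $p_{B\F}$. Therefore
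$$
T\psi=(2\pi)^{-1/2}w(r)e^{-i(m-1)\theta},\qquad w=u'+\Big(\frac mr+br\Big)u,
$$
is a smooth solution of $p_{B\F}^2T\psi=\lambda T\psi$. By Green's formula and \eqref{eq:radial},
$$
0\leq Q_B(T\psi)-\lambda\|T\psi\|^2=w(1)w'(1)=(m+b)(\zeta^2+\zeta-\lambda)\beta.
$$
Hence $0<\lambda-\zeta^2\leq\zeta$.

Next multiply \eqref{eq:radial} by $r^2u$. Since $2\int_0^1r^2uu'\,dr=\beta-2$, we get
$$
\int_0^1(u')^2r^3\,dr+\beta-2\leq\lambda.
$$
By the Cauchy--Schwarz inequality, the integral is at least $(\beta/2-1)^2$. Thus $\beta^2/4\leq1+\lambda\leq1+\zeta+\zeta^2<(1+\zeta)^2$, and
$$
\tfrac12(\lambda-\zeta^2)\beta<(\lambda-\zeta^2)+(\lambda-\zeta^2)\zeta\leq\lambda.
$$
Now \eqref{eq:poho} gives $M(\psi)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Suppose that the theorem is false. By \eqref{eq:FH}, there are $g_n\to0$ in $W^{1,\infty}$, fields $B_n>0$, and normalized ground states $\psi_n$ of $\mathcal H(B_n)$ on $\Omega_n=\{r<1+g_n(\theta)\}$ with $M(\psi_n)\leq0$.

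The tangent vectors of $\partial\Omega_n$ converge uniformly to those of the circle. So for each $\eta>0$ there is $\varrho>0$ such that $\Omega_n$ is $(\eta,\varrho)$-flat for all large $n$. By Theorem~\ref{thm:uniform} the sequence $B_n$ is bounded, and we may assume that $B_n\to B_*\geq0$.

The maps $S_n(x)=(1+g_n(\theta))x$ send $\D$ onto $\Omega_n$, and $DS_n\to I$ uniformly. Put $\tilde\psi_n=\psi_n\circ S_n$. Constant trial functions give $\lambda_1(B_n,\Omega_n)\leq CB_n^2$, so $\|\nabla\tilde\psi_n\|\leq CB_n$. Along a subsequence, $\tilde\psi_n$ converges to a normalized function $\psi$, weakly in $W^{1,2}(\D)$ and strongly in $L^2(\D)$.

Assume first that $B_*>0$. Transporting a ground state of the disc by $S_n$ shows that $\limsup\lambda_1(B_n,\Omega_n)\leq\lambda_1(B_*,\D)$. By lower semicontinuity, $\psi$ is a ground state on $\D$. The current is the product of a strongly and a weakly convergent factor, so $M(\psi)=\lim M(\psi_n)\leq0$. This contradicts Proposition~\ref{prop:disc}.

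If $B_*=0$, then $\psi$ is a constant with $|\psi|^2=1/\pi$. By Poincar\'e's inequality we may assume that $B_n^{-1}\nabla\tilde\psi_n$ converges weakly to $\nabla\phi$ for some $\phi\in W^{1,2}(\D)$. Since $\F$ is divergence free and tangent to the circle, $\int_\D\F\cdot\nabla\phi\,dx=0$. Therefore
$$
\frac{M(\psi_n)}{B_n}=2\operatorname{Im}\int_{\Omega_n}\overline{\psi_n}\,\F\cdot\frac{\nabla\psi_n}{B_n}\,dx+2\int_{\Omega_n}|\F|^2|\psi_n|^2\,dx\longrightarrow\frac2\pi\int_\D|\F|^2\,dx>0,
$$
which is again a contradiction.
\end{proof}

\section{Counterexamples in dimension three}\label{s4}

The domain is a convex body that carries a sequence of tall, thin, concentric circular ridges on its flat top. At the field $B_n$, the $n$-th ridge encloses half a flux quantum, and at $2B_n$ it encloses a whole one. We use cylindrical coordinates $(r,\theta,x_3)$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
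Fix a smooth, bounded, convex domain $\Omega_0\subset\{x_3<0\}$ which contains the cylinder $\{r<2,\ -1<x_3<0\}$. Let $0<\alpha\leq1/10$. Choose $\phi\in C_0^\infty((1-\alpha,1+\alpha))$ equal to $1/\alpha$ on $[1-\alpha/2,1+\alpha/2]$ and monotone on each side of this interval. For a number $q\in(0,\alpha]$, to be chosen small depending on $\alpha$ and $\phi$, put
$$
\varphi(r)=\sum_{k\geq1}q^k\phi(q^{-k}r),\qquad\Omega=\Omega_0\cup\{x:0\leq x_3<\varphi(r)\},\qquad B_n=q^{-2n}.
$$
The terms of the sum have disjoint supports. Thus $\varphi$ is Lipschitz, $\Omega$ is a Lipschitz domain, and $\partial\Omega$ is smooth except at the origin. For small $q$ we have $r|\varphi'(r)|\leq2q\|\phi'\|_\infty<1/2$. Then $(\frac12+\varphi(r))/r$ is decreasing, so $\Omega$ is star-shaped with respect to $(0,0,-\frac12)$.

Fix $n\geq1$ and let $\tilde\Omega=q^{-n}\Omega$, so that $\lambda_1(\beta B_n,\Omega)=B_n\lambda_1(\beta,\tilde\Omega)$. Up to a null set, $\tilde\Omega$ is the disjoint union of the base $T_0=q^{-n}\Omega_0$ and the ridges
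$$
T_k=\{0<x_3<s_k\phi(r/s_k)\},\qquad s_k=q^{k-n},\quad k\geq1.
$$
The ridge $T_k$ has height $s_k/\alpha$. Its horizontal sections are annuli $s_kr_-<r<s_kr_+$, with $1-\alpha\leq r_-\leq1-\alpha/2$ and $1+\alpha/2\leq r_+\leq1+\alpha$.

\emph{Upper bound at $\beta=2$.} Let $u=x_3e^{-i\theta}$ on $T_n$ and $u=0$ elsewhere. Then $u\in W^{1,2}(\tilde\Omega)$, and on $T_n$
$$
|p_{2\F}u|^2=1+(r-r^{-1})^2|u|^2\leq1+5\alpha^2|u|^2.
$$
The sections of $T_n$ have area between $2\pi\alpha$ and $4\pi\alpha$. Hence $|T_n|\leq4\pi$ and $\|u\|^2\geq2\pi/(3\alpha^2)$, and so
\begin{equation}\label{eq:low}
\lambda_1(2,\tilde\Omega)\leq11\alpha^2.
\end{equation}

\emph{Lower bound at $\beta=1$.} Let $u\in W^{1,2}(\tilde\Omega)$ and $c=\min(\Theta_0/2,1/9)$. We claim that if $q$ is small enough, independently of $n$, then
\begin{equation}\label{eq:pieces}
\int_{T_k}|p_\F u|^2\,dx\geq c\int_{T_k}|u|^2\,dx,\qquad0\leq k\leq n.
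\end{equation}
For $k=0$ this follows from Theorem~\ref{thm:uniform} applied to $\Omega_0$, because $B_n\geq q^{-2}$.

For $1\leq k<n$ we have $s_k\geq1/q$. Given $\eta$, the sections of $T_k$ are $(\eta,\gamma s_k)$-flat for some $\gamma=\gamma(\eta,\alpha)>0$. So the planar case of Theorem~\ref{thm:uniform} applies to each section when $q$ is small.

For $k=n$, expand $u$ in a Fourier series in $\theta$. The angular part of $p_\F$ acts on the mode $e^{-im\theta}$ as multiplication by $r/2-m/r$. We have $|r/2-m/r|\geq1/3$ for all $m\in\Z$ and $r\in[0.9,1.1]$. This proves \eqref{eq:pieces}.

The ridges with $k>n$ have height at most $q/\alpha\leq1$. A vertical line through such a ridge meets $\tilde\Omega\cap\{x_3>-1\}$ in a segment $I\supset(-1,0)$ of length at most $2$. On almost every such segment,
$$
\sup_I|u|^2\leq2\int_{-1}^0|u|^2\,dx_3+4\int_I|\partial_3u|^2\,dx_3.
$$
Since $|\partial_3u|\leq|p_\F u|$, integration in $(x_1,x_2)$ gives
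$$
\sum_{k>n}\int_{T_k}|u|^2\,dx\leq2\int_{T_0}|u|^2\,dx+4Q_1(u).
$$
Together with \eqref{eq:pieces}, this yields $\|u\|^2\leq(3/c+4)Q_1(u)$.

We have shown that $\lambda_1(1,\tilde\Omega)\geq(3/c+4)^{-1}$, a constant independent of $\alpha$ and $n$. Comparison with \eqref{eq:low} proves (i) once $11\alpha^2(3/c+4)\leq\epsilon$. For (ii), keep only the term $k=1$ in $\varphi$. The domain is then smooth, and the same estimates hold for $n=1$.
\end{proof}

\section{Application to superconductivity}\label{s5}

In this section $\Omega\subset\R^3$ is bounded and simply connected, and its boundary is smooth and connected. For $\kappa,H>0$ the Ginzburg--Landau functional is
\begin{multline*}
\mathcal G_{\kappa,H}[\psi,\A]=\int_\Omega\Big(|p_{\kappa H\A}\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}{2}|\psi|^4\Big)\,dx\\
+\kappa^2H^2\int_{\R^3}|\curl\A-e_3|^2\,dx.
\end{multline*}
Here $\psi\in W^{1,2}(\Omega)$, and $\A-\F$ is a divergence free field in $\dot H^1(\R^3;\R^3)$. The pair $(0,\F)$ is the normal state, and a minimizer is called nontrivial if $\psi\neq0$.

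The transition to the normal state can be located by the global fields
\begin{align*}
\underline H_{C_3}(\kappa)&=\inf\{H>0:(0,\F)\text{ minimizes }\mathcal G_{\kappa,H}\},\\
\overline H_{C_3}(\kappa)&=\inf\{H>0:(0,\F)\text{ is the only minimizer of }\mathcal G_{\kappa,H'}\text{ for all }H'>H\},
\end{align*}
or by the local fields, which come from the linearized problem:
\begin{align*}
\underline H^{\rm loc}_{C_3}(\kappa)&=\inf\{H>0:\lambda_1(\kappa H)\geq\kappa^2\},\\
\overline H^{\rm loc}_{C_3}(\kappa)&=\inf\{H>0:\lambda_1(\kappa H')\geq\kappa^2\text{ for all }H'>H\}.
\end{align*}
The nonlinear part of the problem was solved by Fournais and Helffer.

\begin{theorem}[\cite{FH09}]\label{thm:FH}
For all sufficiently large $\kappa$,
$$
\underline H_{C_3}(\kappa)=\underline H^{\rm loc}_{C_3}(\kappa),\qquad\overline H_{C_3}(\kappa)=\overline H^{\rm loc}_{C_3}(\kappa),
$$
and $\mathcal G_{\kappa,H}$ has a nontrivial minimizer if and only if $\lambda_1(\kappa H)<\kappa^2$.
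\end{theorem}

As they observed, the upper and lower fields then agree as soon as $\lambda_1$ is strictly increasing for large $B$. Theorem~\ref{thm:main} supplies this property.

\begin{theorem}\label{thm:HC3}
There is $\kappa_0>0$ such that, for $\kappa\geq\kappa_0$, the equation $\lambda_1(\kappa H)=\kappa^2$ has exactly one solution $H_{C_3}(\kappa)>0$, and
$$
\underline H_{C_3}(\kappa)=\overline H_{C_3}(\kappa)=\underline H^{\rm loc}_{C_3}(\kappa)=\overline H^{\rm loc}_{C_3}(\kappa)=H_{C_3}(\kappa).
$$
The functional $\mathcal G_{\kappa,H}$ has a nontrivial minimizer exactly when $H<H_{C_3}(\kappa)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, the continuous function $\lambda_1$ increases strictly to infinity on some half-line $[B_0,\infty)$. If $\kappa^2>\max_{[0,B_0]}\lambda_1$, the equation has a unique solution $H_{C_3}(\kappa)$, and $\lambda_1(\kappa H)<\kappa^2$ holds precisely for $H<H_{C_3}(\kappa)$. Both local fields therefore equal $H_{C_3}(\kappa)$, and Theorem~\ref{thm:FH} gives the rest.
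\end{proof}

\begin{remark}
This conclusion was previously available under the generic hypotheses of \cite{FH09}, and for the ball \cite{FP}.
\end{remark}

\end{document}
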